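\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[square,numbers]{natbib}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman{*})}}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\ret}{\mathcal{R}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\from}{\colon}
\newcommand*{\emptyw}{\varepsilon}
\newcommand*{\Ext}{\operatorname{E}}
\newcommand*{\LExt}{\operatorname{E}^-}
\newcommand*{\RExt}{\operatorname{E}^+}
\newcommand*{\ExtGraph}{\mathcal{E}}
\newcommand*{\card}{\#}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the characterization of dendricity]{A short proof of the algebraic characterization of dendricity}
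\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    The Return Theorem of Berthé et al.\ and its converse, due to Gheeraert, Goulet-Ouellet, Leroy and Stas, identify the minimal dendric shift spaces as those whose return sets are all bases, or equivalently all tame bases, of the free group on the alphabet. We give a short, self-contained proof of the whole characterization, tameness included. It uses no derived shift spaces, Rauzy graphs, Stallings foldings or factor complexity.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The Sturmian words of Morse and Hedlund~\cite{Morse1940} can be recognized from the way their factors recur: Vuillon showed that they are the binary words with exactly two return words to each factor~\cite{Vuillon2001}. Over larger alphabets, much of the Sturmian theory extends to dendric shift spaces, a class which contains the Arnoux--Rauzy shift spaces and the codings of regular interval exchanges. The number of return words no longer suffices to single out this class~\cite{Balkova2008}, and one has to view return words as elements of the free group.

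Berthé, De Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone proved that the return sets of a minimal dendric shift space are bases of the free group. This is their Return Theorem~\cite{Berthe2015} (see also~\cite{DurandPerrin}). They also showed that these bases are tame~\cite[Theorem~5.19]{Berthe2015a}. Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} then proved the converse and obtained the following statement, of which we give a simpler proof.

\begin{restatable}{theorem}{characThm}\label{t:characterization}
    For a minimal shift space $X$ over $\cA$, these three conditions are equivalent:
    \begin{enumerate}
        \item $X$ is dendric;
        \item $\ret(w)$ is a tame basis of $F_\cA$ for every $w\in\lang(X)$;
        \item $\ret(w)$ is a basis of $F_\cA$ for every $w\in\lang(X)$.
    \end{enumerate}
\end{restatable}

For (iii)$\Rightarrow$(i), we keep the plan of~\cite{GGLS}, which is to prove that the extension graphs are connected and then to exclude cycles by counting. In~\cite{GGLS}, the first step passes to a derived shift space, compares its return words with those of $X$ using~\cite{Durand1998}, applies a lemma on Rauzy groups from~\cite{GouletOuellet2022}, and comes back through a graph morphism. We replace all of this by one morphism $F_\cA\to\Z$ (Proposition~\ref{p:connected}). The second step goes through factor complexity, with results from~\cite{Balkova2008} and~\cite{Cassaigne1997}. We replace it by one telescoping sum (Lemma~\ref{l:count}).

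The implication (i)$\Rightarrow$(ii) is quoted in~\cite{GGLS} from~\cite{Berthe2015,Berthe2015a}, where it rests on foldings of Rauzy graphs and on the theory of bifix codes in dendric languages. Here it costs a single additional lemma (Lemma~\ref{l:bifix}), which yields the Return Theorem and tameness at the same time.

Several ideas are borrowed. The morphism of Proposition~\ref{p:connected} is a coboundary in the sense of Host~\cite{Host1986}, with return words in the role of letters. Berthé, Cecchi Bernales and Espinoza~\cite{BCE} describe letter-coboundaries by the components of the extension graph of the empty word, and show that they are trivial when a return set generates a subgroup of finite index. Lemma~\ref{l:count} turns the count of return words by Balková, Pelantová and Steiner~\cite{Balkova2008} into an identity valid in all minimal shift spaces; the same method is used in~\cite{DolcePerrin}. Shortening a basis until it becomes a bifix code is the strategy of~\cite[Theorem~5.19]{Berthe2015a}, a result which covers every basis contained in the language. Finally, the use of long contexts in Lemma~\ref{l:bifix} is akin to the generalized extension graphs of~\cite{Berthe2015}. None of these results is assumed below.

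\section{Preliminaries}
\label{s:pre}

Our notation mostly follows~\cite{GGLS}. Fix a finite alphabet $\cA$. The free monoid $\cA^*$, with empty word $\emptyw$, sits inside the free group $F_\cA$. For a set of words $W$, we write $W^*$ for the submonoid it generates. We need two standard facts about $F_\cA$: each basis has $\card\cA$ elements, and each map from a basis to a group extends to a morphism.

Throughout, $X\subseteq\cA^\Z$ is a \emph{minimal shift space}, that is, a nonempty closed shift-invariant set with no proper subset of the same kind. For $x\in X$ and $i\leq j$, put $x_{[i,j)}=x_i\cdots x_{j-1}$. These words, $\emptyw$ included, form the \emph{language} $\lang=\lang(X)$. As usual, saying that $X$ is over $\cA$ includes the convention $\cA\subseteq\lang$. An \emph{occurrence} of $w$ in $x$ is an integer $i$ with $x_{[i,i+|w|)}=w$. Minimality amounts to \emph{uniform recurrence}: each $w\in\lang$ occurs in all sufficiently long words of $\lang$. In particular, $w$ occurs with bounded gaps in every $x\in X$.

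A \emph{return word} to $w\in\lang$ is a word $r$ such that $rw$ belongs to $\lang$ and contains exactly two occurrences of $w$, one as a prefix and one as a suffix. The set $\ret(w)$ of these words is finite, and $\ret(\emptyw)=\cA$. For any given $x\in X$, the return words to $w$ are the words $x_{[i,j)}$ where $i<j$ are consecutive occurrences of $w$ in $x$. Hence $x_{[i,j)}\in\ret(w)^*$ for all occurrences $i\leq j$ of $w$ in $x$.

For $w\in\lang$, put
\begin{gather*}
    \LExt(w)=\{a\in\cA\mid aw\in\lang\},\qquad \RExt(w)=\{b\in\cA\mid wb\in\lang\},\\
    \Ext(w)=\{(a,b)\in\cA\times\cA\mid awb\in\lang\}.
\end{gather*}
The \emph{extension graph} $\ExtGraph(w)$ has a vertex $a^-$ for each $a\in\LExt(w)$, a vertex $b^+$ for each $b\in\RExt(w)$, and an edge between $a^-$ and $b^+$ for each $(a,b)\in\Ext(w)$. It has no isolated vertex. The shift space $X$ is \emph{dendric} when all its extension graphs are trees.

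\begin{example}\label{e:fibonacci}
    The Fibonacci shift space, generated by $a\mapsto ab$, $b\mapsto a$, is Sturmian and hence dendric. Its words of length $3$ are $aab$, $aba$, $baa$ and $bab$, so $\ExtGraph(a)$ is the path with successive vertices $a^-,b^+,b^-,a^+$. The two return words to $aa$ are $aabab$ and $aab$, as seen by cutting the Fibonacci word before each occurrence of $aa$:
    \[
        ab|aabab|aab|aabab|aabab\cdots
    \]
\end{example}

\section{Proof of the main result}
\label{s:main}

We begin with the converse of the Return Theorem. Its first ingredient turns a connected component of an extension graph into a morphism $F_\cA\to\Z$.

\begin{proposition}\label{p:connected}
    Let $w\in\lang$ and $b\in\RExt(w)$. If $\ret(w)$ is a basis of $F_\cA$ and $\ret(wb)$ generates $F_\cA$, then $\ExtGraph(w)$ is connected.
\end{proposition}

\begin{proof}
    Let $\chi$ be the indicator function of the component of $b^+$ in $\ExtGraph(w)$. For $r\in\ret(w)$, let $a$ and $c$ be the letters such that $rw$ begins with $wc$ and ends with $aw$, and put $\varphi(r)=\chi(a^-)-\chi(c^+)$. Since $\ret(w)$ is a basis, $\varphi$ extends to a morphism $F_\cA\to\Z$.

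    Fix $x\in X$. Each occurrence $i$ of $w$ in $x$ gives an edge $(x_{i-1},x_{i+|w|})$ of $\ExtGraph(w)$. Let $h(i)$ be the common value of $\chi$ at its two ends. Then
    \[
        \varphi(x_{[i,j)})=h(j)-h(i)
    \]
    for consecutive occurrences $i<j$ of $w$, by definition of $\varphi$, and so for all occurrences $i<j$, by summing. As $h=1$ at every occurrence of $wb$, the morphism $\varphi$ vanishes on the generating set $\ret(wb)$. Thus $\varphi=0$, and $h$ is constantly $1$. Every word of $\lang$ occurs in $x$, so every edge of $\ExtGraph(w)$ lies in the component of $b^+$.
\end{proof}

The second ingredient is a count. The \emph{multiplicity}~\cite{Cassaigne1997} of $v\in\lang$ is
\[
    m(v)=\card\Ext(v)-\card\LExt(v)-\card\RExt(v)+1,
\]
that is, the number of edges of $\ExtGraph(v)$, minus its number of vertices, plus one. So if $\ExtGraph(v)$ is connected, then $m(v)\geq0$, and $m(v)=0$ exactly when $\ExtGraph(v)$ is a tree.

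\begin{lemma}\label{l:count}
    Let $w\in\lang$, and let $S$ be the finite set of words of $\lang$ in which $w$ does not occur. Then
    \[
        \card\ret(w)=\card\cA+\sum_{v\in S}m(v).
    \]
\end{lemma}

\begin{proof}
    The case $w=\emptyw$ is trivial, so let $w\neq\emptyw$. Let $P$ be the set of words of $\lang$ in which $w$ occurs as a prefix and nowhere else. Adding a letter at one end of a word can create an occurrence of $w$ only at that end, so
    \[
        \lang\cap\cA S=(S\setminus\{\emptyw\})\sqcup P
        \qquad\text{and}\qquad
        \lang\cap P\cA=(P\setminus\{w\})\sqcup\ret(w)w.
    \]
    In particular, $P$ is finite. Put $\rho(u)=\card\RExt(u)-1$, so that $m(v)=\sum_{a\in\LExt(v)}\rho(av)-\rho(v)$. Summing over $S$ and using the two decompositions in turn gives
    \[
        \sum_{v\in S}m(v)=\sum_{u\in P}\rho(u)-\rho(\emptyw),
        \qquad
        \sum_{u\in P}\rho(u)=\card(\lang\cap P\cA)-\card P=\card\ret(w)-1.
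    \]
    The formula follows, since $\rho(\emptyw)=\card\cA-1$.
\end{proof}

This is all that the converse requires.

\begin{theorem}\label{t:converse}
    If $\ret(w)$ is a basis of $F_\cA$ for every $w\in\lang$, then $X$ is dendric.
\end{theorem}

\begin{proof}
    By Proposition~\ref{p:connected}, all extension graphs are connected, so all multiplicities are nonnegative. Given $v\in\lang$, choose $w\in\lang$ longer than $v$. Lemma~\ref{l:count} gives $0\leq m(v)\leq\card\ret(w)-\card\cA=0$. Hence $\ExtGraph(v)$ is a tree.
\end{proof}

\begin{remark}
    Only the abelianizations of the return words matter here. Suppose that for each $w\in\lang$, the matrix counting the occurrences of each letter in each word of $\ret(w)$ is square and invertible over $\Q$. Then the map $\varphi$ of Proposition~\ref{p:connected} extends to a morphism $F_\cA\to\Q$, and any such morphism vanishing on $\ret(wb)$ is zero. The same proof therefore shows that $X$ is dendric.
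\end{remark}

We turn to the direct implication. A \emph{bifix code} is a set $B$ of nonempty words, none of which is a proper prefix or a proper suffix of another. It satisfies
\begin{equation}\label{eq:bifix}
    uv\in B^*\quad\Longrightarrow\quad\bigl(u\in B^*\iff v\in B^*\bigr).
\end{equation}
Indeed, if $u$ and $uv$ are products of words of $B$, comparing factors from the left shows that the first product is an initial part of the second, so $v\in B^*$. The other direction is symmetric.

If all return words to $w$ factor over a bifix code, then the factorization of a point of $X$ can be read from the left as well as from the right. When the extension graphs are connected, this forces the factorization to be trivial.

\begin{lemma}\label{l:bifix}
    Suppose that all extension graphs of $X$ are connected. If $w\in\lang$ and $B$ is a bifix code with $\ret(w)\subseteq B^*$, then $\cA\subseteq B$.
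\end{lemma}

\begin{proof}
    Let $x\in X$, and let $i\leq0\leq j$ be occurrences of $w$ in $x$. Since $x_{[i,j)}\in B^*$, property~\eqref{eq:bifix} gives
    \[
        x_{[i,0)}\in B^*\iff x_{[0,j)}\in B^*.
    \]
    The left side does not involve $j$ and the right side does not involve $i$, so their common truth value $f(x)$ depends only on $x$. Choose $N$ such that $w$ occurs in every word of $\lang$ of length $N$. Then $f(x)$ is determined by $x_{[-N,0)}$, and it is also determined by $x_{[0,N)}$.

    We claim that $f$ is constant. For $uv\in\lang$, let $[u.v]$ be the nonempty set of all $x\in X$ with $x_{[-|u|,|v|)}=uv$. We have just seen that $f$ is constant on $[u.v]$ whenever $|u|\geq N$ or $|v|\geq N$. If $f$ is not constant on $X=[\emptyw.\emptyw]$, we can therefore choose $u,v$ with $|uv|$ maximal such that $f$ is not constant on $[u.v]$. Attach the set $[au.v]$ to each vertex $a^-$ of $\ExtGraph(uv)$, and the set $[u.vb]$ to each vertex $b^+$. These sets cover $[u.v]$, and $f$ is constant on each of them by maximality. The sets attached to adjacent vertices $a^-$ and $b^+$ intersect, since both contain $[au.vb]$. As $\ExtGraph(uv)$ is connected, $f$ is constant on $[u.v]$, a contradiction.

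    Now $f(x)$ is true when $0$ is an occurrence of $w$ in $x$, so it is true for all $x$. Given $a\in\cA$, take $x\in X$ with $x_0=a$ and an occurrence $j\geq1$ of $w$ in $x$. Evaluating $f$ at $x$ and at its shift shows that $x_{[0,j)}$ and $x_{[1,j)}$ both lie in $B^*$. By~\eqref{eq:bifix}, $a\in B^*$, that is, $a\in B$.
\end{proof}

For distinct letters $a$ and $b$, let $\alpha_{a,b}$ and $\tilde\alpha_{a,b}$ be the automorphisms of $F_\cA$ which send $a$ to $ab$ and to $ba$ respectively, and fix the other letters. A \emph{tame basis} is a set $\sigma(\cA)$, where $\sigma$ is a composition of such automorphisms and of permutations of $\cA$. Consequently, if $y$ and $z$ are distinct elements of a tame basis $\sigma(\cA)$, then replacing $z$ by $zy$ or by $yz$ gives another tame basis: writing $z=\sigma(a)$ and $y=\sigma(b)$, it is $\sigma\alpha_{a,b}(\cA)$ or $\sigma\tilde\alpha_{a,b}(\cA)$.

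We are ready to prove the full characterization.

\characThm*

\begin{proof}
    Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{t:converse}. Assume (i) and let $w\in\lang$. All multiplicities vanish, so $\card\ret(w)=\card\cA$ by Lemma~\ref{l:count}.

    Put $W_0=\ret(w)$. As long as $W_k$ is not a bifix code, it contains two words $y$ and $t$ with $t=yz$ or $t=zy$ for some nonempty word $z$, and we put
    \[
        W_{k+1}=(W_k\setminus\{t\})\cup\{z\}.
    \]
    Then $W_k\subseteq W_{k+1}^*$ and $\card W_{k+1}\leq\card W_k$. The total length of the words decreases at each step, so we reach a bifix code $W_n$ with $\ret(w)\subseteq W_n^*$. Lemma~\ref{l:bifix} gives $\cA\subseteq W_n$, whence
    \[
        \card\cA\leq\card W_n\leq\dots\leq\card W_0=\card\cA.
    \]
    Thus $W_n=\cA$ and no step lowers the cardinality, which means that $z\notin W_k$ at each step. So $y$ and $z$ are distinct elements of $W_{k+1}$, and $W_k$ is recovered from $W_{k+1}$ by replacing $z$ with $yz$ or $zy$. Going back from $W_n=\cA$, every $W_k$ is a tame basis. In particular, so is $W_0=\ret(w)$.
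\end{proof}

For the return set of Example~\ref{e:fibonacci}, the sets $W_k$ are $\{aab,aabab\}$, $\{aab,ab\}$, $\{a,ab\}$ and $\{a,b\}$.

\end{document}
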